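\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mean}{\mathbb{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Spectral determination of zonal potentials on the round sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
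We study whether the eigenvalues of $-\Delta+V$ on the round sphere $\Sp^n$, given without their angular momenta, determine a zonal potential $V$ among smooth zonal potentials. We prove that they do, up to reflection, for every analytic $V$ when $n\ge2$. When $n\ge3$ the same holds for every smooth $V$ that is even, or monotone, or whose odd part has no zero of infinite order. For $n\ge3$ we also find all pairs of smooth zonal potentials whose spectra agree asymptotically to every order. In every dimension, smooth isospectral deformations through zonal potentials are constant.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The inverse spectral problem on the sphere}

Let $\Sp^n\subset\R^{n+1}$ be the unit sphere, $n\ge2$, and let $V$ be a smooth real function on it. The operator $H_V=-\Delta+V$ has eigenvalues
\[
\lambda_1(V)<\lambda_2(V)\le\lambda_3(V)\le\dots\to+\infty ,
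\]
repeated according to multiplicity. They do not change when $V$ is composed with an isometry. The inverse spectral problem asks for the converse:
\begin{center}
\emph{does the spectrum of $H_V$ determine $V$ up to an isometry of the sphere?}
\end{center}
The weaker assertion that there are no non-trivial isospectral deformations is Guillemin's spectral rigidity hypothesis (see \cite{Gur}).

The eigenvalues of $H_V$ form clusters around the numbers $k(k+n-1)$. By the work of Weinstein \cite{Wei} and Guillemin \cite{Gui1}, their limiting distribution inside a cluster is the distribution of the mean value of $V$ over a random great circle. Further ``band invariants'' were studied in \cite{Gui2,Uri}. The basic obstacle is that one learns in this way the \emph{distribution} of a function, and not the function.

This obstacle is already present for \emph{zonal} potentials, those invariant under the rotations about an axis. After a rotation they are the functions $V(t)$ of the last coordinate $t$, with $V\in C^\infty([-1,1];\R)$. We write
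\[
V^*(t)=V(-t),\qquad V_e=\tfrac12(V+V^*),\qquad V_o=\tfrac12(V-V^*).
\]
The potentials $V$ and $V^*$ are isospectral. Separation of variables attaches an angular momentum $\ell$ to each eigenvalue. Gurarie \cite{Gur} obtained asymptotic expansions of the labelled eigenvalues, applied them to the inverse problem for this joint spectrum, and deduced a local rigidity theorem. Carlson \cite{Car} showed that an even zonal potential is determined, among even ones, by the eigenvalues of a single separated operator.

The labels, however, are not part of the spectrum. On $\Sp^2$ the eigenvalues with $\ell=0$ are those of odd multiplicity, an observation used by Br\"uning and Heintze \cite{BH} for mirror symmetric surfaces of revolution. Together with \cite{Car}, this handles two \emph{even} potentials on $\Sp^2$. It does not handle general potentials, and in higher dimensions parity no longer singles out $\ell=0$. Hence we ask:
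\begin{center}
\emph{if two zonal potentials $V$ and $\tilde V$ have the same unlabelled spectrum, is $\tilde V=V$ or $\tilde V=V^*$?}
\end{center}
For the corresponding question about metrics of revolution on $\Sp^2$, Zelditch \cite{Zel} proved uniqueness assuming that both metrics are analytic, have a single equator, and satisfy generic conditions on their geodesic flows.

\subsection{The main results}

All potentials below are smooth, real and zonal. We make no smallness assumption, and no assumption on the critical points of $V$ or of its Radon transform.

\begin{theorem}\label{th1}
Assume that $H_V$ and $H_{\tilde V}$ have the same spectrum on $\Sp^n$. Then $\tilde V=V$ or $\tilde V=V^*$ in each of the following cases:
\begin{enumerate}
\item $n\ge2$ and $V$ is real analytic on $[-1,1]$;
\item $n\ge3$ and $V_o$ has no zero of infinite order in $(0,1)$;
\item $n\ge3$ and $V_o$ does not change sign on $(0,1)$. This includes all even and all monotone $V$.
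\end{enumerate}
\end{theorem}

The hypotheses concern $V$ alone. For $n\ge3$ the theorem rests on the following result, which holds for arbitrary smooth zonal potentials and says exactly what the spectral asymptotics determine.

\begin{theorem}\label{th2}
Let $n\ge3$. The following are equivalent:
\begin{enumerate}
\item[(a)] $\lambda_j(V)-\lambda_j(\tilde V)=o(j^{-3/n})$ as $j\to\infty$;
\item[(b)] $\{V(t),V(-t)\}=\{\tilde V(t),\tilde V(-t)\}$ for every $t\in[0,1]$;
\item[(c)] $\lambda_j(V)-\lambda_j(\tilde V)=O(j^{-M})$ for every $M$.
\end{enumerate}
\end{theorem}

The method also gives the rigidity hypothesis within the whole zonal class (compare the local result of \cite{Gur}).

\begin{theorem}\label{th3}
Let $n\ge2$, and let $V_s(t)$ be smooth in $(s,t)\in[0,1]\times[-1,1]$. If the spectrum of $H_{V_s}$ does not depend on $s$, then neither does $V_s$.
\end{theorem}

Two cases of the zonal uniqueness question are not settled here. For $n\ge3$, condition (b) allows $V_o$ to be reversed in sign between zeros of infinite order. By Theorem \ref{th2} no asymptotic expansion detects this, and we exclude it only in case 3 of Theorem \ref{th1}. For $n=2$ and non-analytic $V$, we prove rigidity but not uniqueness.

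The proof has four steps.

\medskip\noindent
\emph{Step 1.} We show that the eigenvalue with angular momentum $\ell$ in the $k$-th cluster is shifted from its unperturbed position by
\[
F(x)+K^{-2}G(x)+\dots,\qquad K=k+\tfrac{n-1}2,\quad x=\big(\ell+\tfrac{n-2}2\big)/K,
\]
where $F$ and $G$ are explicit transforms of $V$.

\medskip\noindent
\emph{Step 2.} The functions $F$ and $G$ determine the sum and the product of $V(t)$ and $V(-t)$. These in turn determine all the later terms.

\medskip\noindent
\emph{Step 3.} We test the shifts $\mu$ against the oscillating functions $e^{2\pi iK\gamma(\mu)}$. On average over $k$, only those $x$ contribute for which $\gamma(F(x))\in\Z x+\Z$. This gives linear relations between the points of a level set of $F$ and those of the same level set of $\tilde F$. If the level sets differ, some pair of points $x$, $1-x$ must carry equal weights.

\medskip\noindent
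\emph{Step 4.} For $n\ge3$ the multiplicities make these weights proportional to $x^{n-2}$ and $(1-x)^{n-2}$, a contradiction. For $n=2$ there is a true arithmetic ambiguity. In the analytic case we remove it by a positivity property of $G$.

\medskip
Superposed sequences of eigenvalues have been separated by means of their asymptotics in the Steklov problem \cite{GPPS,Gen} and, under a genericity condition, in one-dimensional semiclassical problems \cite{VN}. The choice of an extremal frequency in Step 3 is a form of the Davenport--Mirsky--Newman--Rado argument for exact covering systems. The ambiguity in (b) is the counterpart of one found by Colin de Verdi\`ere \cite{CdV} for semiclassical potentials on the line. Guillemin and Hezari \cite{GH} used the lowest eigenvalue to distinguish such examples.

\section{Reduction to one-dimensional operators}

\subsection{The labelled eigenvalues}

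For integers $0\le\ell\le k$ we use throughout the notation
\[
\alpha=\ell+\frac{n-2}2,\qquad K=k+\frac{n-1}2,\qquad x=\frac\alpha K\in[0,1),\qquad \rho=\sqrt{1-x^2}.
\]
Let $d_\ell$ be the dimension of the space of spherical harmonics of degree $\ell$ on $\Sp^{n-1}$. It is non-decreasing, and $d_\ell\sim2\ell^{n-2}/(n-2)!$. Put $t=\cos\theta$. On functions $(\sin\theta)^{-(n-1)/2}\varphi(\theta)Y$, with $Y$ such a harmonic, the operator $H_V+(n-1)^2/4$ acts on $\varphi\in L^2(0,\pi)$ as
\[
L_\ell=-\frac{d^2}{d\theta^2}+\frac{\alpha^2-1/4}{\sin^2\theta}+V(\cos\theta).
\]
For $V=0$ the eigenvalues of $L_\ell$ are the numbers $K^2$, $k\ge\ell$. The eigenfunctions are $(\sin\theta)^{\alpha+1/2}C^{(\alpha+1/2)}_{k-\ell}(\cos\theta)$, where $C^{(\cdot)}_{k-\ell}$ is a Gegenbauer polynomial. By the min-max principle, the eigenvalues for general $V$ are, in increasing order,
\[
K^2+\mu_{k,\ell}\quad(k\ge\ell),\qquad |\mu_{k,\ell}|\le\|V\|_\infty .
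\]
Each contributes multiplicity $d_\ell$. For large $k$, the eigenvalues with a given $k$ occupy the same positions $j\asymp k^n$ in the list $(\lambda_j(V))$ as they do for $V=0$. Objects attached to $\tilde V$ carry a tilde.

\subsection{The expansion of the shifts}

Let $\langle\cdot\rangle$ denote the mean over $\tau\in\R/2\pi\Z$. For $x\in[0,1]$ set
\[
F(x)=\langle V(\rho\cos\tau)\rangle,\qquad S(x)=\langle V(\rho\cos\tau)^2\rangle-F(x)^2\ge0,
\]
and
\begin{equation}\label{G}
G=\Phi',\qquad \Phi(x)=\frac{xS(x)}4-\frac{x(1-x^2)F''(x)+(2-3x^2)F'(x)}{24}.
\end{equation}
Only the even parts of $V$ and $V^2$ contribute to the means, and these are smooth functions of $t^2$. Hence $F$ and $S$ are smooth functions of $x^2$, and $F,S,G$ are smooth on $[0,1]$. They are analytic if $V$ is. Note that $F'(0)=0$ and $S(1)=0$.

\begin{proposition}\label{expansion}
As $k\to\infty$, uniformly in $0\le\ell\le k$,
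\[
\mu_{k,\ell}=F(x)+K^{-2}G(x)+O(K^{-4}\rho^{-8}).
\]
\end{proposition}

Expansions of this type go back to \cite{Gur}. We give a proof because we need the uniform remainder, the form \eqref{G}, and the structure of the higher terms.

Fix $(k,\ell)$ and put $h=1/K$ and $\varepsilon=h/\rho^2=K/(K^2-\alpha^2)$. Then
\[
\frac1{2(K-\alpha)}\le\varepsilon\le\frac1{K-\alpha}\le2 .
\]
Identify the normalised unperturbed eigenfunction of eigenvalue $(K+r)^2$ with $e^{ir\tau}\in L^2(\R/2\pi\Z)$, for $r\ge\ell-k$. Let $\Pi$ be the projection on the span of these exponentials. By the Gegenbauer recurrence, multiplication by $t$ becomes
\[
Je^{ir\tau}=a_{r+1/2}\,e^{i(r+1)\tau}+a_{r-1/2}\,e^{i(r-1)\tau},
\]
where, for half-integers $s>\ell-k$,
\begin{equation}\label{as}
a_s=\bigg(\frac{(K+s)^2-\alpha^2}{4(K+s)^2-1}\bigg)^{1/2}
=\frac\rho2\bigg(\frac{1+2\varepsilon s+\rho^2\varepsilon^2s^2}{(1+\rho^2\varepsilon s)^2-\rho^4\varepsilon^2/4}\bigg)^{1/2}.
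\end{equation}
Set $a_s=0$ for $s<\ell-k$. Then $J$ is self-adjoint on $L^2(\R/2\pi\Z)$, has norm at most $1$, and commutes with $\Pi$. With $D=-i\partial_\tau$, the operator $L_\ell-K^2$ is the restriction to the range of $\Pi$ of
\[
P=2KD+D^2+V(J).
\]
Call a differential operator in $\tau$ \emph{universal} if its coefficients are polynomials in $\rho$ and $e^{\pm i\tau}$ that do not depend on $V$, $k$ or $\ell$.

\begin{lemma}\label{calculus}
There are differential operators $A_m=\sum_qV^{(q)}(\rho\cos\tau)B_{mq}$, with finite sums, universal $B_{mq}$ and $A_0=V(\rho\cos\tau)$, such that for every $M$
\[
\Big\|V(J)u-\sum_{m<M}\varepsilon^mA_mu\Big\|\le C\varepsilon^M\|u\|_{H^{M'}} .
\]
Here $C$ and $M'$ do not depend on $k,\ell$.
\end{lemma}

\begin{proof}
The last expression in \eqref{as} is holomorphic and bounded in $(\varepsilon s,\varepsilon)$ on the polydisc of radius $1/4$, uniformly in $\rho\in[0,1]$. Moreover $|\varepsilon s|\le1/4$ implies $s>\ell-k$. Therefore
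\[
a_s=\sum_{m<M}\varepsilon^m\pi_m(\rho,s)+O\big(\varepsilon^M(1+|s|)^M\big),
\]
with polynomials $\pi_m$ of degree at most $m$ in $s$. This is Taylor's formula when $\varepsilon(1+|s|)\le1/8$, and it follows from $|a_s|\le1$ otherwise. So there are universal operators $J_m$, with $J_0=\rho\cos\tau$, such that
\begin{equation}\label{Jexp}
\Big\|Ju-\sum_{m<M}\varepsilon^mJ_mu\Big\|\le C\varepsilon^M\|u\|_{H^M}.
\end{equation}
Define $U_m(y)$ by $\partial_yU_m=i\sum_{q\le m}J_qU_{m-q}$ and $U_m(0)=\delta_{m0}$. By induction on $m$,
\[
U_m(y)=e^{iy\rho\cos\tau}\sum_q(iy)^qB_{mq}
\]
with finitely many universal $B_{mq}$. The error $\mathcal R=e^{iyJ}u-\sum_{m<M}\varepsilon^mU_m(y)u$ vanishes at $y=0$ and satisfies
\[
(\partial_y-iJ)\mathcal R=i\sum_{m<M}\varepsilon^m\Big(J-\sum_{q<M-m}\varepsilon^qJ_q\Big)U_m(y)u .
\]
By \eqref{Jexp} and Duhamel's formula, $\|\mathcal R\|\le C\varepsilon^M(1+|y|)^{M'}\|u\|_{H^{M'}}$. Now extend $V$ to an element of $C_c^\infty(\R)$ and integrate against its Fourier transform.
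\end{proof}

Introduce the formal series $\cJ=\sum\varepsilon^mJ_m$ and $\cA(\tau,D)=\sum\varepsilon^mA_m$. Differentiating $U_m$ at $y=0$ shows that $\cA=V(\cJ)$ when $V$ is a polynomial on $[-1,1]$.

For $u=\exp(ih\int_0^\tau w)$, the equation $Pu=\mu u$ formally reads
\begin{equation}\label{riccati}
2w+h\,Dw+h^2w^2+\cA(\tau,D+hw)1=\mu,\qquad h=\rho^2\varepsilon .
\end{equation}
Treat $\mu$ as an indeterminate. Comparing powers of $\varepsilon$ gives a unique solution $w[V]=\sum\varepsilon^mw_m(\tau,\mu)$, with $2w_0=\mu-V(\rho\cos\tau)$. It has the following property:
\begin{equation}\label{local}
\text{each $w_m$ is a fixed polynomial in $\mu$, $\rho$, $e^{\pm i\tau}$ and the $V^{(q)}(\rho\cos\tau)$.}
\end{equation}
The periodicity condition $\langle w[V]\rangle=0$ then has a unique formal solution $\mu=\sum\varepsilon^m\mu_m(\rho)$. The $\mu_m$ are bounded on $[0,1]$, and $\mu_0=F$.

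\begin{lemma}\label{full}
We have $\mu_m=0$ for odd $m$. For every $M$, as $k\to\infty$ and uniformly in $\ell$,
\[
\mu_{k,\ell}=\sum_{m<M}\varepsilon^m\mu_m(\rho)+O(\varepsilon^M).
\]
\end{lemma}

\begin{proof}
The last expression in \eqref{as} is invariant under $(s,\varepsilon)\mapsto(-s,-\varepsilon)$. Hence $\cJ$, $\cA$ and equation \eqref{riccati} are invariant under $(\tau,\varepsilon)\mapsto(-\tau,-\varepsilon)$. By uniqueness, so is $w[V]$. Thus $\langle w[V]\rangle$ and $\mu$ are even in $\varepsilon$.

Substitute the series $\mu$ in $w[V]$, and truncate both series before order $M$. Call the results $\mu^M$ and $w^M$. Since $\langle w^M\rangle=0$, the function $u=\exp(ih\int_0^\tau w^M)$ is periodic. It equals $1+O(h)$ in every Sobolev norm, so $\|\Pi u\|$ is bounded below for large $k$. By \eqref{riccati} and Lemma \ref{calculus}, $\|(P-\mu^M)\Pi u\|=O(\varepsilon^M)$. So $L_\ell-K^2$ has an eigenvalue within $O(\varepsilon^M)$ of the bounded number $\mu^M$. This eigenvalue is $\mu_{k,\ell}$, because all the others have modulus at least $K$ for large $k$.
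\end{proof}

\begin{proof}[Proof of Proposition \ref{expansion}]
By Lemma \ref{full} with $M=4$, it remains to show that the coefficient of $h^2$ in $\mu$ is $G(x)$. By continuity we may assume that $0<x<1$ and that $V$ is a polynomial.

We use the formal Weyl calculus, in which a symbol $b(\sigma)e^{iq\tau}$ sends $e^{ir\tau}$ to $b(h(r+q/2))e^{i(r+q)\tau}$. By \eqref{as}, the symbol of $\cJ$ is
\[
p\Big(1+\frac{h^2}{8(1+\sigma)^2}+O(h^4)\Big),\qquad p=R(\sigma)\cos\tau,\quad R(\sigma)^2=1-\frac{x^2}{(1+\sigma)^2}.
\]
The standard second-order formula for the symbol of a function of an operator \cite[\S5.1]{GS} shows that $\cA=V(\cJ)$ has symbol $V(p)+h^2b_2+O(h^4)$, where
\[
b_2=\frac{pV'(p)}{8(1+\sigma)^2}-\frac{V''(p)}8\big(p_{\tau\tau}p_{\sigma\sigma}-p_{\tau\sigma}^2\big)
-\frac{V'''(p)}{24}\big(p_\tau^2p_{\sigma\sigma}-2p_\tau p_\sigma p_{\tau\sigma}+p_\sigma^2p_{\tau\tau}\big).
\]
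From now on all symbols are evaluated at $\sigma=0$. Put $v=V(p)$ and $v_\sigma=\partial_\sigma V(p)$. Then
\[
\cA=v+\tfrac h2(v_\sigma D+Dv_\sigma)+O(h^2),\qquad \langle\cA1\rangle=F+h^2\langle b_2\rangle+O(h^4),\qquad w=\tfrac12(F-v)+O(h).
\]
Taking the mean of \eqref{riccati}, we find that the coefficient of $h^2$ in $\mu$ is
\[
\langle b_2\rangle+\tfrac14S-\tfrac12\langle v_\sigma(v-F)\rangle=\langle b_2\rangle+\tfrac14(xS)'.
\]
Here we used that the variance of $V(R(\sigma)\cos\tau)$ is $S(x/(1+\sigma))$, so that $2\langle v_\sigma(v-F)\rangle=-xS'$.

To compute $\langle b_2\rangle$, write $\Theta(\rho)=\langle V(\rho\cos\tau)\rangle$. Differentiation and integration by parts give
\[
\langle V^{(q)}\cos^q\tau\rangle=\Theta^{(q)},\qquad
\langle V''\sin^2\tau\rangle=\Theta'/\rho,\qquad
\langle V'''\sin^2\tau\cos\tau\rangle=(\Theta'/\rho)'.
\]
At $\sigma=0$ we have $R=\rho$, $RR'=x^2$ and $RR''+R'^2=-3x^2$. Hence
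\begin{align*}
24\langle b_2\rangle&=3R\Theta'+RR'^2\Theta'''+(RR''+R'^2)(2\Theta''+\Theta'/R)\\
&=3\rho\Theta'+x^4\Theta'''/\rho-6x^2\Theta''-3x^2\Theta'/\rho .
\end{align*}
Since $\Theta(\rho)=F(x)$ and $d/d\rho=-(\rho/x)\,d/dx$, this equals
\[
-x(1-x^2)F'''+(6x^2-3)F''+6xF'=-\big(x(1-x^2)F''+(2-3x^2)F'\big)'. \qedhere
\]
\end{proof}

\section{A characterisation by the first two coefficients}

In this section $n\ge2$ is arbitrary. We first describe the information carried by $F$ and $G$.

\begin{proposition}\label{charac}
If $F=\tilde F$ and $G-\tilde G$ is constant, then condition \textup{(b)} of Theorem \ref{th2} holds. If \textup{(b)} holds, then $\mu_{k,\ell}-\tilde\mu_{k,\ell}=O(K^{-M})$ for every $M$, uniformly in $\ell$, and \textup{(c)} holds.
\end{proposition}

\begin{proof}
Under the first hypothesis, \eqref{G} shows that $x(S-\tilde S)$ is affine. It vanishes at $0$ and $1$, so $S=\tilde S$. For even continuous $U$, Abel's inversion formula reads
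\[
\int_0^tU=\int_0^t\frac{\rho\,\langle U(\rho\cos\tau)\rangle}{\sqrt{t^2-\rho^2}}\,d\rho .
\]
Hence $V_e=\tilde V_e$ and $(V^2)_e=(\tilde V^2)_e$. The two pairs in (b) thus have the same sum and the same product, and so they coincide.

Now assume (b). Then $(\tilde V-V)(\tilde V-V^*)=0$ and $\tilde V+\tilde V^*=V+V^*$. Formal power series form an integral domain. So at each $t$ the Taylor series of $\tilde V,\tilde V^*$ are those of $V,V^*$, in some order. The translation $\tau\mapsto\tau+\pi$ changes $\cJ$ into $-\cJ$, whence $w[V](\tau+\pi)=w[V^*](\tau)$. By \eqref{local},
\[
2\langle w[V]\rangle=\langle w[V]+w[V^*]\rangle=\langle w[\tilde V]+w[\tilde V^*]\rangle=2\langle w[\tilde V]\rangle .
\]
Thus $\mu_m=\tilde\mu_m$ for all $m$. If $\rho^2\ge K^{-1/2}$, then $\varepsilon\le K^{-1/2}$ and Lemma \ref{full} gives the estimate.

Suppose that $\rho^2<K^{-1/2}$. Replacing $\tilde V$ by $\tilde V^*$ does not change $\tilde\mu_{k,\ell}$, so we may assume that $V-\tilde V$ vanishes to infinite order at $t=0$. Let $\varphi$ be a normalised real eigenfunction of $L_\ell$ for $K^2+\mu_{k,\ell}$. It solves $\varphi''=q\varphi$, where for large $k$
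\[
q=\frac{\alpha^2-1/4}{1-t^2}+V-K^2-\mu_{k,\ell}\ge\tfrac12K^2t^2-2K^{3/2}.
\]
Put $I_m=\int t^{2m}\varphi^2\,d\theta$. The identity $\int\big(|(\zeta\varphi)'|^2+q\zeta^2\varphi^2\big)=\int\zeta'^2\varphi^2$, with $\zeta=\cos^m\theta$, yields
\[
\tfrac12K^2I_{m+1}\le2K^{3/2}I_m+m^2I_{m-1},
\]
the last term being absent for $m=0$. By induction $I_m=O(K^{-m/2})$. Hence $\|(V-\tilde V)\varphi\|=O(K^{-M})$ for every $M$. So $\tilde L_\ell$ has an eigenvalue within $O(K^{-M})$ of $K^2+\mu_{k,\ell}$, and it must be $K^2+\tilde\mu_{k,\ell}$.

Finally, sorting two lists does not increase their uniform distance. This gives (c).
\end{proof}

Next we give two situations in which (b) forces congruence.

\begin{proposition}\label{signs}
Assume \textup{(b)}. Then $\tilde V\in\{V,V^*\}$ if either
\begin{enumerate}
\item $V_o$ has no zero of infinite order in $(0,1)$, or
\item $V_o$ does not change sign on $(0,1)$ and $\lambda_1(V)=\lambda_1(\tilde V)$.
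\end{enumerate}
\end{proposition}

\begin{proof}
1. The interval $(0,1)$ is covered by the two relatively closed sets on which $\tilde V-V$, respectively $\tilde V-V^*$, vanishes to infinite order. They are disjoint by hypothesis, so one of them is all of $(0,1)$. Since $\tilde V_e=V_e$, the resulting equality extends to $[-1,1]$.

2. We use polarization (see \cite{BS}). We may assume that $V_o\le0$ on $(0,1)$, so that $V=\min(\tilde V,\tilde V^*)$ for $t\ge0$. Let $u>0$ be the ground state of $H_{\tilde V}$. Define $u^\sharp=\max(u,u^*)$ for $t\ge0$ and $u^\sharp=\min(u,u^*)$ for $t\le0$. This Lipschitz function has the same $L^2$ norm and Dirichlet integral as $u$, and $\int V(u^\sharp)^2\le\int\tilde Vu^2$. As $\lambda_1(V)=\lambda_1(\tilde V)$, it is a ground state of $H_V$.

On the hemisphere $t>0$, its odd part is $|u_o|\ge0$ and satisfies
\[
(-\Delta+V_e-\lambda_1)|u_o|=-V_ou_e\ge0 .
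\]
By the strong maximum principle, $u_o$ vanishes either everywhere or nowhere on that hemisphere. So $u^\sharp\in\{u,u^*\}$. The claim follows from $V=\lambda_1+\Delta u^\sharp/u^\sharp$ and $\tilde V=\lambda_1+\Delta u/u$.
\end{proof}

\begin{remark}
Let $A,B\ge0$ be non-zero smooth functions with disjoint compact supports in $(0,1)$. Then $A+B$ and $A+B^*$ satisfy (b) and (c), but their lowest eigenvalues differ.
\end{remark}

\section{Uniqueness results for the two coefficients}

We now recover $F$ and $G$ from the unlabelled spectrum.

\subsection{Exponential sums over the labels}

A \emph{state} is one of $d_\ell$ copies of a pair $(k,\ell)$, so that states are in bijection with eigenvalues. There are $\asymp N^n$ states with $k\le N$. For a bounded function $a$ on the states, let $\Mean(a)$ be the limit as $N\to\infty$ of its average over these states, when the limit exists. The \emph{density} of a set of states is the mean of its indicator function, and a set of density zero is \emph{negligible}.

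For Riemann integrable $\phi$ we have
\[
\Mean(\phi(x))=\int_0^1\phi\,d\beta,\qquad d\beta=(n-1)x^{n-2}dx .
\]
For a closed set $E\subset[0,1]$, let $E_\eta$ be its closed $\eta$-neighbourhood in $[0,1]$, and let $\cN(E)$ be the set of states with $\dist(x,E)\le1/K$. For fixed large $k$, the points $x$ coming from $\cN(E)$ lie in $E_\eta$, which is a finite union of intervals. The intervals of length $1/K$ centred at these points cover $E$ up to measure $O(1/K)$. It follows that $\cN(E)$ has density $\beta(E)$, and that
\begin{equation}\label{thick}
\text{the states with $x\in E_\eta$ that are not in $\cN(E)$ have density $\beta(E_\eta\setminus E)$,}
\end{equation}
which tends to $0$ with $\eta$. We write $E'$ for the set of non-isolated points of $E$. It is closed and $E\setminus E'$ is countable, so $\cN(E)\setminus\cN(E')$ is negligible.

Put $\ee(z)=e^{2\pi iz}$. For $p,q\in\Z$, the sign
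\[
\omega(p,q)=\ee(p\alpha+qK)=\begin{cases}(-1)^q,&n\text{ even},\\ (-1)^p,&n\text{ odd},\end{cases}
\]
does not depend on the state.

\begin{lemma}\label{weyl}
Let $u$ be smooth and real on $[0,1]$, let $\phi$ be continuous, and let $E$ be closed. Then
\[
\Mean\big(1_{\cN(E)}\,\phi(x)\,\ee(Ku(x))\big)=\sum_{p,q\in\Z}\omega(p,q)\int_{E\cap\{u(x)=px+q\}}\phi\,d\beta .
\]
\end{lemma}

\begin{proof}
The gradient of $(\alpha,K)\mapsto Ku(\alpha/K)$ is $(u'(x),u(x)-xu'(x))$. Let $Z_{p,q}$ be the set of $x$ where it equals $(p,q)$. These sets are closed and disjoint, and only finitely many are non-empty. Let $Z$ be their union. The set $\{u=px+q\}$ differs from $Z_{p,q}$ by isolated points, so we may integrate over $E\cap Z_{p,q}$ instead. By \eqref{thick} we can approximate $1_{\cN(E)}$ by continuous functions of $x$. It therefore suffices to treat $E=[0,1]$.

Suppose first that $\ee(u')\ne1$ on the support of $\phi$, and put
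\[
a(\alpha,K)=\frac{\phi(x)\,\ee(Ku(x))}{\ee(u'(x))-1}.
\]
By uniform continuity, $a(\alpha+1,K)-a(\alpha,K)=\phi(x)\ee(Ku(x))+o(1)$. Since $d_\ell$ is monotone, summation by parts shows that the sum of the left side over the states with $\ell<k\le N$ is $O(N^{n-1})$. So the mean is zero. If $\ee(u-xu')\neq1$ on the support, we shift $K$ instead of $\alpha$. By a partition of unity, the mean is zero whenever the support of $\phi$ is disjoint from $Z$.

On $\cN(Z_{p,q})$, Taylor's formula gives $Ku(x)=p\alpha+qK+O(1/K)$. These states contribute $\omega(p,q)\int_{Z_{p,q}}\phi\,d\beta$. By \eqref{thick}, the contribution of the other states with $x\in Z_\eta$ tends to zero with $\eta$.
\end{proof}

The next lemma will allow us to compare the second coefficients.

\begin{lemma}\label{near}
Let $u$ be smooth and real on $[0,1]$, and let $0<c<C$. The set $B$ of states with
\[
c/K\le\dist(Ku(x),\Z)\le C/K
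\]
is negligible.
\end{lemma}

\begin{proof}
Fix an integer $L\ge1$ and put $Q=L!$. Let $Z$ be the closed set where $u'$ and $u-xu'$ both lie in $Q^{-1}\Z$. On $Z'$ we have $u''=0$. Hence on $\cN(Z')$
\[
Ku(x)=p\alpha+qK+O(K^{-2})\qquad\text{with }p,q\in Q^{-1}\Z .
\]
As $p\alpha+qK\in(2Q)^{-1}\Z$, the set $B\cap\cN(Z')$ is finite.

Let $0\le\phi\le1$ be continuous, equal to $0$ on $Z$ and to $1$ outside $Z_\eta$. Lemma \ref{weyl} gives $\Mean(\phi\,\ee(jKu))=0$ for $0<|j|\le L$. For the Fej\'er kernel
\[
T(z)=\sum_{|j|\le L}\Big(1-\frac{|j|}{L+1}\Big)\ee(jz)\ge0
\]
we obtain $\Mean(\phi\,T(Ku))\le1$, while $T(Ku)\to L+1$ along $B$. By \eqref{thick}, the upper density of $B$ is at most $(L+1)^{-1}+\beta(Z_\eta\setminus Z)$. Let $\eta\to0$ and then $L\to\infty$.
\end{proof}

\subsection{Recovering a function from its unlabelled values}

Let $f,g,\tilde f,\tilde g$ be smooth real functions on $[0,1]$. Let $\Sigma$ consist of the critical values of $f$ and $\tilde f$, together with their values at $0$ and $1$. It is compact, and it is a null set by Sard's theorem. Over a neighbourhood of a compact interval disjoint from $\Sigma$, each of $f,\tilde f$ has finitely many smooth inverse branches. We shall often use the fact that the preimage of a null set under a smooth function $f$ meets $\{f'\ne0\}$ in a null set.

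\begin{definition}
The pairs $(f,g)$ and $(\tilde f,\tilde g)$ are \emph{matched} on a closed set $E\subset[0,1]$ if there is a bijection between two sets of states with the following properties. It preserves $k$. Each of the two sets differs from $\cN(E)$ by a negligible set. If $x,\tilde x$ are the coordinates of a state and of its image, then for every $\delta>0$ the sets
\[
\big\{|f(x)-\tilde f(\tilde x)|>\delta/K\big\}\quad\text{and}\quad
\big\{\dist(f(x),\Sigma)>\delta,\ |g(x)-\tilde g(\tilde x)|>\delta\big\}
\]
are negligible.
\end{definition}

\begin{proposition}\label{match}
Let $n\ge2$ and assume condition \textup{(a)} of Theorem \ref{th2}.
\begin{enumerate}
\item $(F,G)$ and $(\tilde F,\tilde G)$ are matched on $[0,1]$.
\item If $F=\tilde F$, then $(G,0)$ and $(\tilde G,0)$ are matched on $F^{-1}(c)$ for every $c\in\R$.
\end{enumerate}
\end{proposition}

\begin{proof}
For large $k$, pair the eigenvalues of the two $k$-th clusters in increasing order. This gives a bijection of the states that preserves $k$, and hence preserves negligible sets. The states with $\rho^{16}<1/K$ are negligible. By (a) and Proposition \ref{expansion}, outside a negligible set we have, uniformly,
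\begin{equation}\label{pair}
F(x)+K^{-2}G(x)=\tilde F(\tilde x)+K^{-2}\tilde G(\tilde x)+o(K^{-3}).
\end{equation}

1. The condition on $F-\tilde F$ is clear. For the other one, it suffices to consider the states with $F(x)$ in a compact interval $I$ disjoint from $\Sigma$. Let $x_b$ be the inverse branches of $\tilde F$ near $I$, extended smoothly to $\R$. For large $k$ we have $\tilde x=x_b(\tilde F(\tilde x))$ for some $b$. With $u_b=2x_b\circ F$,
\[
|Ku_b(x)-2K\tilde x|\asymp K|F(x)-\tilde F(\tilde x)|=K^{-1}\big(|G(x)-\tilde G(\tilde x)|+o(1)\big).
\]
Now $2K\tilde x$ is an integer. By Lemma \ref{near}, the states with $|G(x)-\tilde G(\tilde x)|>\delta$ are negligible.

2. Let $E=F^{-1}(c)$. The function $F-c$ vanishes to infinite order on $E'$, so $F(x)=c+O(K^{-4})$ on $\cN(E')$. For the states of $\cN(E')$ that satisfy \eqref{pair}, we get $F(\tilde x)\to c$, and hence $\dist(\tilde x,E)\to0$. By \eqref{thick}, their images lie in $\cN(E')$ up to a negligible set. The same holds for the inverse bijection. When a state and its image both lie in $\cN(E')$, \eqref{pair} becomes $G(x)=\tilde G(\tilde x)+o(1/K)$.
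\end{proof}

The following proposition is the central point of the paper.

\begin{proposition}\label{decode}
Assume that $(f,g)$ and $(\tilde f,\tilde g)$ are matched on $E$.
\begin{enumerate}
\item[(i)] The functions $f$ and $\tilde f$ have the same distribution under $\beta|_E$.
\item[(ii)] For almost every $x\in E$, either $\tilde f(x)$ is a critical value of $f$, or
\[
(\tilde f,\tilde g)(x)=(f,g)(x')\quad\text{for some }x'\in(\Q x+\Q)\cap[0,1].
\]
\item[(iii)] Suppose that $n\ge3$, or that $n=2$ and neither pair takes equal values at $x$ and $1-x$ for a set of $x$ of positive measure. Then $(f,g)=(\tilde f,\tilde g)$ at almost every point of $E$ where $f'\ne0$ or $\tilde f'\ne0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), compare the means of $\phi(f(x))$ and $\phi(\tilde f(x))$ over $\cN(E)$, with $\phi$ continuous.

Let $I$ be a compact interval disjoint from $\Sigma$. Take a continuous $\phi$ supported in $I$, a smooth real $\gamma$, and an integer $m\ge0$. By the matching, the function
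\[
1_{\cN(E)}\,\phi(f(x))\,g(x)^m\,\ee\big(K\gamma(f(x))\big)
\]
has the same mean as its counterpart for $(\tilde f,\tilde g)$. We evaluate both means by Lemma \ref{weyl}, and change variables to $y=f(x)$, respectively $y=\tilde f(x)$. For $y\notin\Sigma$ and $z\in\R$, put
\[
c_{y,z}(x)=1_E(x)\,x^{n-2}\bigg(\frac{1_{\{(f,g)(x)=(y,z)\}}}{|f'(x)|}-\frac{1_{\{(\tilde f,\tilde g)(x)=(y,z)\}}}{|\tilde f'(x)|}\bigg),
\]
where a term with zero numerator is zero. This function is supported in the finite set $X_y=f^{-1}(y)\cup\tilde f^{-1}(y)$. Since $\phi$ is arbitrary, for almost every $y\in I$
\[
\sum_zz^m\sum_xc_{y,z}(x)\sum_{px+q=\gamma(y)}\omega(p,q)=0 .
\]
Only finitely many $z$ occur, so varying $m$ separates them. Let $\gamma$ run through the countably many integer multiples of the inverse branches of $f$ and $\tilde f$ on $I$. We conclude that, for almost every $y\notin\Sigma$,
\begin{equation}\label{relation}
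\sum_xc_{y,z}(x)\sum_{\substack{p,q\in\Z\\ px+q=\xi}}\omega(p,q)=0
\qquad\text{for all }z\in\R\text{ and all }\xi\in\bigcup_{x\in X_y}\Z x .
\end{equation}
After discarding countably many $y$, we may also assume the following.
\begin{itemize}
\item All points of $X_y$ are irrational. The inner sum in \eqref{relation} then has at most one term.
\item If two inverse branches $x_a,x_b$ of $f$ or $\tilde f$ satisfy $x_a(y)=x_b(y)$ or $x_a(y)+x_b(y)=1$, then $|x_a'(y)|=|x_b'(y)|$. Indeed, any other solution $y$ of one of these equations is isolated.
\end{itemize}
Call the remaining values of $y$ \emph{good}.

(ii) By (i), the distribution of $\tilde f$ on $E$ is absolutely continuous away from the critical values of $f$. So it suffices to treat the points $x\in E$ for which $y=\tilde f(x)$ is good. Put $z=\tilde g(x)$. Choose an integer $N\ge1$ such that $Nx\in2\Z x'+2\Z$ for every $x'\in X_y\cap(\Q x+\Q)$. With $\xi=Nx$, all the signs in \eqref{relation} are $+1$, and we get
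\[
\sum_{x'\in\Q x+\Q}c_{y,z}(x')=0 .
\]
The total contribution of $(\tilde f,\tilde g)$ to this sum is strictly negative. Hence $(f,g)$ contributes too, which is the claim.

(iii) Let $y$ be good. By the second property above, $c_{y,z}(x)\ne0$ if and only if $x\in E$ and exactly one of the two pairs takes the value $(y,z)$ at $x$. So it is enough to show that, for almost every $y$, all the functions $c_{y,z}$ vanish.

Suppose that $c_{y,z}\ne0$. Among the points of its support, choose $x$ such that the group $\Z x+\Z$ is maximal for inclusion. If $x=px'+q$ with $x'$ in the support, then $\Z x+\Z=\Z x'+\Z$ by maximality. By irrationality $p=\pm1$, and so $x'=x$ or $x'=1-x$. Thus \eqref{relation} with $\xi=x$ reduces to
\begin{equation}\label{mirror}
c_{y,z}(x)=(-1)^n\,c_{y,z}(1-x).
\end{equation}
In particular $1-x$ lies in the support. The inverse branches through $x$ and $1-x$ have derivatives of equal modulus, so \eqref{mirror} gives $x^{n-2}=(1-x)^{n-2}$. For $n\ge3$ this is impossible, as $x$ is irrational. For $n=2$, the two coefficients have the same sign. So one and the same pair takes the value $(y,z)$ at $x$ and at $1-x$. By hypothesis this happens only for a null set of $x$, and hence for a null set of $y$.
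\end{proof}

\begin{remark}
The extra hypothesis for $n=2$ cannot be dropped. If $f$ is even and $2$-periodic, the numbers $f(2m/K)$, $|m|\le k$, are a permutation of the numbers $f(m/K)$, because $2$ is invertible modulo $2K=2k+1$.
\end{remark}

\subsection{The case of dimension $n\ge3$}

\begin{proof}[Proof of Theorem \ref{th2}]
Proposition \ref{charac} gives (b)$\Rightarrow$(c), and (c)$\Rightarrow$(a) is trivial. Assume (a). By Proposition \ref{match}(1), Proposition \ref{decode}(iii) and continuity, $(F,G)=(\tilde F,\tilde G)$ on the open set where $F'\neq0$ or $\tilde F'\ne0$. Outside this set both derivatives vanish. Hence $F'=\tilde F'$ everywhere, and $F=\tilde F$ by Proposition \ref{decode}(i).

On an open interval where $F$ is constant, the same argument applied to Proposition \ref{match}(2) gives $G'=\tilde G'$. The union of these intervals with $\{F'\ne0\}$ is dense in $[0,1]$. So $G-\tilde G$ is constant, and (b) follows from Proposition \ref{charac}.
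\end{proof}

\begin{proof}[Proof of Theorems \ref{th1} and \ref{th3} for $n\ge3$]
Isospectral potentials satisfy (b). Cases 2 and 3 of Theorem \ref{th1} now follow from Proposition \ref{signs}. They include case 1, since an analytic $V_o$ either vanishes identically or has no zero of infinite order. In Theorem \ref{th3}, the continuous function $s\mapsto V_s(t)$ takes its values in $\{V_0(t),V_0(-t)\}$, so it is constant.
\end{proof}

\subsection{The two-dimensional case}

Here $\beta$ is Lebesgue measure. The role of the multiplicities is taken over by the positivity of $S$.

\begin{lemma}\label{asym}
If $F(x)=F(1-x)$ and $G(x)=G(1-x)$ for all $x\in[0,1]$, then $V$ is constant.
\end{lemma}

\begin{proof}
We have $F'(1)=-F'(0)=0$ and $S(1)=0$, so $\Phi(0)=\Phi(1)=0$ by \eqref{G}. The derivative of $\Phi(x)+\Phi(1-x)$ is $G(x)-G(1-x)=0$. So this sum vanishes identically, and $\int_0^1\Phi=0$. On the other hand, integration by parts in \eqref{G} gives
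\[
\int_0^1\Phi=\frac14\int_0^1xS(x)\,dx-\frac{F(1)-F(0)}{24}=\frac14\int_0^1xS(x)\,dx .
\]
Thus $S\equiv0$. In particular the variance $S(0)$ of $V(\cos\tau)$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1} for $n=2$]
Let $V$ be analytic. By Propositions \ref{charac} and \ref{signs}, it suffices to prove that $(F,G)=(\tilde F,\tilde G)$.

If $F$ is not constant, put $(f,g)=(F,G)$ and $(\tilde f,\tilde g)=(\tilde F,\tilde G)$. If $F$ is constant, then $\tilde F=F$ by Proposition \ref{decode}(i), and we put $(f,g)=(G,0)$ and $(\tilde f,\tilde g)=(\tilde G,0)$. In both cases the pairs are matched on $[0,1]$ by Proposition \ref{match}. If $f$ is constant, we are in the second case, and Proposition \ref{decode}(i) gives $\tilde G=G$. So assume that $f$ is not constant. Then neither is $\tilde f$.

We first show that $\tilde f$ and $\tilde g$ are analytic. The analytic function $f$ has finitely many critical values, and its distribution has no atoms. By Proposition \ref{decode}(i) and (ii), almost every $x$ satisfies
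\[
(\tilde f,\tilde g)(x)=(f,g)(Ax+B)
\]
for some $A,B\in\Q$. There are countably many such equations, so almost every $x$ is a non-isolated solution of one of them. At such a point
\[
\tilde f^{(m)}(x)=A^mf^{(m)}(Ax+B),\qquad \tilde g^{(m)}(x)=A^mg^{(m)}(Ax+B)\qquad(m\ge0).
\]
By compactness there are $m_0$ and $c>0$ such that $\max_{1\le m\le m_0}|f^{(m)}|\ge c$ on $[0,1]$. Hence $|A|$ is bounded independently of $x$. The Cauchy estimates for $f$ and $g$ now give
\[
|\tilde f^{(m)}|+|\tilde g^{(m)}|\le C^{m+1}m!
\]
almost everywhere, and so everywhere on $[0,1]$. This proves analyticity.

Suppose that one of the two pairs takes equal values at $x$ and $1-x$ on a set of positive measure. By analyticity it does so everywhere. By Lemma \ref{asym}, the corresponding potential is constant, contrary to the fact that $f$ and $\tilde f$ are not constant. Therefore Proposition \ref{decode}(iii) applies, and $(f,g)=(\tilde f,\tilde g)$.
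\end{proof}

\begin{proof}[Proof of Theorem \ref{th3} for $n=2$]
Let $F_s,G_s$ be the coefficients of $V_s$. They are smooth in $(s,x)$ for $x<1$. For a smooth function $f$ on $[0,1]$, consider the null set
\[
Y(f,x)=\{\text{critical values of }f\}\cup f\big((\Q x+\Q)\cap[0,1]\big).
\]
By Propositions \ref{match}(1) and \ref{decode}(ii), for every $s$ we have $F_s(x)\in Y(F_0,x)$ for almost every $x$. This is a Borel condition on $(s,x)$. By Fubini's theorem, for almost every $x$ the smooth function $s\mapsto F_s(x)$ lies in a null set for almost every $s$. Its derivative therefore vanishes. Hence $F_s=F_0$ for all $s$.

The same two propositions give $G_s(x)\in Y(G_0,x)$ for almost every $x$ with $F_0'(x)\ne0$. Propositions \ref{match}(2) and \ref{decode}(ii) give this for almost every $x$ in an interval where $F_0$ is constant. Repeating the argument, we find that $G_s=G_0$ on a dense set, and so everywhere. By Proposition \ref{charac}, $V_s(t)\in\{V_0(t),V_0(-t)\}$. Continuity in $s$ gives $V_s=V_0$.
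\end{proof}

\end{document}
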